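\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\tp}{\tilde p}
\newcommand{\tB}{\widetilde B}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{On positive Looijenga pairs: algebraicity in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
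We prove that the $\lambda_g$ log Gromov--Witten invariants which define the quantum mirror of a positive Looijenga pair have algebraic generating functions in every genus, and that all genera lie in a single finite field extension. This applies to every wall function and to the structure constants of any number of theta functions, summed along rays. Conversely, algebraicity forces the pair to be positive. The proof writes quantum theta functions as sums of truncated Lax operators and shows that these are rigid. It requires no knowledge of the individual walls of the scattering diagram.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Positive Looijenga pairs}

Throughout, $Y(D)=(Y,D)$ is a Looijenga pair: $Y$ is a smooth complex projective rational surface, and $D=D_1+\dots+D_l$ is a singular nodal anticanonical curve. The pair is \emph{positive} if the matrix $(D_i\cdot D_j)$ is not negative semi-definite. Equivalently, $Y\setminus D$ becomes affine after a deformation \cite{GHK,Man19}. In the terminology of \cite{BBvG,BS},
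\[
\text{positive pairs}\ \supset\ \text{nef pairs}\ \supset\ \text{quasi-tame pairs}.
\]
The last two classes consist of finitely many deformation families. The first contains infinitely many, among them the pairs attached to all Kronecker quivers and the del Pezzo surfaces with a nodal anticanonical curve. Their scattering diagrams typically have regions in which the walls are dense.

\subsection{Enumerative theories}

Let $B$ be the tropicalisation of $Y(D)$. Its integral points $B(\Z)$ are the contact orders along $D$. We write $t^d$ for the monomial of a class $d\in \mathrm H_2(Y,\Z)$, we write $\C(t)$ for the field generated by these monomials, and we set $q=\mathrm e^{\mathrm i\hbar}$. We consider three kinds of generating function.

\begin{enumerate}[label=(\roman*)]
\item For $l=2$, let $N^{\log}_{g,d}$ be the genus $g$ log Gromov--Witten invariant with maximal tangency along $D_1$ and $D_2$, one point condition, and an insertion of $(-1)^g\lambda_g$. Put
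\[
F_g(t)\coloneqq\sum_{d\cdot D_1,\ d\cdot D_2>0}N^{\log}_{g,d}\,t^d .
\]

\item For any $l$, let $N_{g,d}(p)$ be the invariant with one marking, of contact order $p$, and an insertion of $(-1)^g\lambda_g$. The \emph{wall function} of a primitive $v\in B(\Z)$ is
\[
f_v(x)\coloneqq\exp\Big(\sum_{k\ge1}2\sin\frac{k\hbar}{2}\sum_{g,d}N_{g,d}(kv)\,\hbar^{2g-1}t^dx^k\Big).
\]

\item From the $f_v$, Bousseau \cite{Bou} constructs a quantisation of the mirror algebra of Gross, Hacking and Keel \cite{GHK}, with a basis of theta functions $\theta_p$, $p\in B(\Z)$. Let $\langle a\rangle_r$ be the coefficient of $\theta_r$ in $a$. For primitive $v_0,\dots,v_n\in B(\Z)$ put
\begin{equation}\label{eq:F}
\mathbb F(s;x)\coloneqq\sum_{k_0\ge0}\ \sum_{k_1,\dots,k_n\ge1}\langle\theta_{k_1v_1}\cdots\theta_{k_nv_n}\rangle_{k_0v_0}\,x^{k_0}s_1^{k_1}\cdots s_n^{k_n}.
\end{equation}
\end{enumerate}

The coefficients $\langle\,\cdot\,\rangle_0$ compute log Gromov--Witten invariants with $n$ contact points and one descendant point insertion. This is due to Mandel \cite{Man21} in genus zero, and to Kennedy-Hunt, Shafi and Urundolil Kumaran \cite{KSU} in higher genus. In particular, if $l=2$ and $v_i$ generates the ray of $D_i$, then \cite{BBvG,KSU}
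\begin{equation}\label{eq:twopoint}
\langle\theta_{k_1v_1}\theta_{k_2v_2}\rangle_0=\sum_{d\cdot D_i=k_i}\ \sum_{g\ge0}N^{\log}_{g,d}\,\hbar^{2g}t^d .
\end{equation}

For quasi-tame pairs, the coefficient of $t^d$ in \eqref{eq:twopoint} is a ratio of $q$-factorials \cite{BBvG,BS}. In the hardest case, Brini and Schuler obtained this by resumming an infinite scattering with a $q$-hypergeometric identity. Schuler \cite{Sch}, building on \cite{vGNS}, later computed the invariants by the topological vertex when $D_2^2\ge0$ and $(Y,D_1)$ deforms to a toric surface with a toric divisor.

Where the walls are dense one does not expect product formulas, and the natural substitute is algebraicity. This has been studied for wall functions in genus zero. Formulas for the central ray of the standard diagrams were conjectured in \cite{KS08,GP} and proved in \cite{Rei,RW}. A general algebraicity statement for wall-crossing factors is due to Kontsevich and Soibelman; see \cite[Sec.~6.3]{KS20} and \cite{Mai}. Spectral networks give further examples and predictions \cite{GLMMN,HN}. Beyond $q=1$, the closest result we know is the $q$-difference equation of \cite{ACMR} for the central slope of Kronecker quivers.

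We show that algebraicity holds in every genus, for any number of contact points, on every positive pair.

\begin{thm}\label{thm:main}
Let $Y(D)$ be a Looijenga pair.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $Y(D)$ is positive, then for any primitive $v_0,\dots,v_n$ there is a finite extension $\LL$ of $\C(t,s_1,\dots,s_n)$ such that
\[
\mathbb F(s;x)\in\LL(x)\ps{\hbar},\qquad \mathbb F(s;0)\in\LL\ps{\hbar}.
\]
\item If $Y(D)$ is positive, then for any primitive $v$ the coefficients of all powers of $\hbar$ in $f_v$ lie in one finite extension of $\C(t,x)$.
\item If $Y(D)$ is not positive, then $\mathbb F(s;x)|_{\hbar=0}$ is transcendental for $n=2$ and a suitable choice of $v_0=v_1=v_2$.
\end{enumerate}
\end{thm}

To our knowledge, part (i) is new even in genus zero. For two boundary components, the dichotomy is already visible in the invariants $N^{\log}_{g,d}$.

\begin{thm}\label{thm:two}
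For a two-component Looijenga pair the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the pair is positive, that is, some $D_i^2\ge0$ or $D_1^2\,D_2^2<4$;
\item $F_0$ is algebraic over $\C(t)$;
\item $\C(t)(F_0,F_1,F_2,\dots)$ is a finite extension of $\C(t)$.
\end{enumerate}
\end{thm}

For $l>2$ we treat one descendant point insertion, and not the $l-1$ separate point insertions of \cite{BS}. The method also resums the theta functions themselves. The next statement extends to every ray the Chebyshev recursion familiar from cluster algebras of affine type.

\begin{thm}\label{thm:faber}
Let $Y(D)$ be positive and $v\in B(\Z)$ primitive. At $\hbar=0$,
\[
P_v(s)\coloneqq\exp\Big(-\sum_{k\ge1}\theta_{kv}\frac{s^k}{k}\Big)
\]
is a finite linear combination of theta functions, with coefficients algebraic over $\C(t,s)$.
\end{thm}

\subsection{Strategy of the proof}

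We never compute a wall. The argument has three steps.

First, we sum all broken lines in closed form. Near a rational ray, each theta function is a finite sum of truncations $[L]_{\ge0}$ and $[L]_{<0}$, where $L$ is a monomial transported across a sector of angle less than $\pi$ (Proposition~\ref{prop:lax}). Theta functions are therefore $q$-difference operators of finite order. This step uses the angular momentum of a broken line, as in \cite{CGM}. The truncations are those which define Faber polynomials and the Toda hierarchy \cite{UT}.

Second, we show that these operators admit no infinitesimal deformation which respects their relations, their orders and their top coefficients (Lemma~\ref{lem:rigid}). Rigidity forces their coefficients to be algebraic at $\hbar=0$, and then keeps every higher order in the same field.

Third, the sum of the theta functions along a ray becomes a sum of truncated resolvents. We extract \eqref{eq:F} by residues, in the spirit of Furstenberg's theorem on diagonals \cite{Fur}. Iterated constant terms of algebraic functions are usually transcendental. Here the functions stay meromorphic at each stage, so that only poles contribute.

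\section{Proof of the main theorems}

\subsection{The canonical quantum scattering diagram}

We recall the construction of \cite{GHK,Bou}, pulled back to a universal cover.

\subsubsection{The developing map.}

Let $\tB$ be the universal cover of $B\setminus\{0\}$, and let $M=\Z^2$ carry the determinant pairing $\wedge$. The integral linear structure gives a developing map $\tB\to M_\R\setminus\{0\}$. A point of $\tB$ occurring in a linear expression or an exponent stands for its image in $M_\R$.

The polar angle lifts to a function $\arg\colon\tB\to\R$, which identifies the set of rays of $\tB$ with an open interval. The deck group acts freely and properly on this interval. We write $T$ both for its counterclockwise generator and for the corresponding element of $\mathrm{SL}(M)$. We use the following dichotomy \cite[Sec.~4]{Man19}.
\begin{itemize}
\item If $Y(D)$ is positive, every straight line escapes to infinity in both directions after finitely many turns. Hence $\arg$ is surjective.
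\item Otherwise the developing map embeds $\tB$ in an open half-plane, and $\tr T\ge2$.
\end{itemize}

Let $\varphi$ be a convex integral piecewise linear function on $\tB$, with values in the span of the $[D_i]$, and with kink $[D_i]$ along each lift of the ray of $D_i$. Lifts of $p\in B(\Z)\setminus\{0\}$ are denoted by $\tp$. We put
\[
\zeta^{\tp}\coloneqq t^{\varphi(\tp)}z^{\tp},\qquad \zeta^{-\tp}\coloneqq(\zeta^{\tp})^{-1}.
\]

\subsubsection{Broken lines.}

Juxtaposition of monomials denotes the commutative product, and
\[
z^m\star z^{m'}\coloneqq q^{(m\wedge m')/2}z^{m+m'}.
\]
For a primitive integral point $r\in\tB$, write $f_r$ for the wall function of its image in $B$. Crossing the ray through $r$ counterclockwise acts by the $\star$-automorphism
\begin{equation}\label{eq:wall}
\g_r(z^m)=z^m\prod_{j=-(|e|-1)/2}^{(|e|-1)/2}f_r(q^j\zeta^{-r})^{\sgn e},\qquad e=m\wedge r.
\end{equation}

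A \emph{broken line} from $\tp$ to $Q\in\tB$ is a piecewise straight path which comes from infinity along the direction of $\tp$ and ends at $Q$. Each segment carries a monomial $cz^m$ and has velocity $-m$, and the first one carries $\zeta^{\tp}$. On crossing the ray through $r$, the monomial may be replaced by any term of $\g_r^{\sgn e}(cz^m)$. For $Q$ of irrational slope, let $\iota_Q(\theta_p)$ be the sum of the final monomials of all broken lines from all lifts of $p$ to $Q$, and let $\iota_Q(\theta_0)=1$.

\begin{prop}[{\cite[Thms.~0.1, 0.2, 2.34, 3.8]{GHK} for $\hbar=0$; \cite{Bou} in general}]\label{prop:input}
The following hold. The first two are identities between coefficients of monomials $t^dz^m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota_Q(\theta_p)\star\iota_Q(\theta_{p'})=\sum_r\langle\theta_p\theta_{p'}\rangle_r\,\iota_Q(\theta_r)$. Moreover, $\langle\theta_p\theta_{p'}\rangle_r$ is the coefficient of $\zeta^{\tilde r}$ on the left as $Q$ approaches a lift $\tilde r$, or the constant term if $r=0$.
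\item When $Q$ moves counterclockwise, $\iota_Q$ changes by applying $\g_r$ for each ray crossed.
\item Let $H=\sum a_iD_i$, and let $\omega$ be the piecewise linear function on $B$ with value $a_i$ at the generator of the ray of $D_i$. If $t^d$ occurs in $\langle\theta_p\theta_{p'}\rangle_r$, then $d$ is effective and $\omega(r)+H\cdot d=\omega(p)+\omega(p')$.
\item If $Y(D)$ is positive, then each $\theta_p\theta_{p'}$ involves finitely many terms $t^d\theta_r$, and the commutative algebra obtained at $\hbar=0$ is finitely generated.
\end{enumerate}
\end{prop}

\subsubsection{Positive pairs.}

Until Section~\ref{sec:converse} we assume that $Y(D)$ is positive. The invariants are unchanged by deformation, so we may take $H=\sum a_iD_i$ ample, with all $a_i>0$. Then $\omega$ is positive away from the origin. It is also convex along straight lines, since its kinks are the numbers $H\cdot D_i$. Set
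\[
\kk\coloneqq\C(t),\qquad A\coloneqq\bigoplus_{p}\kk\ps{\hbar}\,\theta_p,\qquad A_0\coloneqq A/\hbar A .
\]
By (c), the spans of $\{\theta_p:\omega(p)\le j\}$ form a multiplicative filtration of $A_0$, with dimensions $O(j^2)$. So any three elements of $A_0$ are algebraically dependent over $\kk$.

If $N_{g,d}(p)\neq0$ then $d$ is effective and $H\cdot d=\omega(p)$, which leaves finitely many $d$. Hence $f_v\in1+x\,\kk\ps{\hbar,x}$.

For a strictly convex rational cone $\sigma$, let $\T_\sigma$ be the domain of series $\sum c_mz^m$, with $c_m\in\kk$, which are supported in finitely many translates of $-\sigma$. The product $\star$ extends to $\T_\sigma\ps{\hbar}$. At each order in $\hbar$ it is a bidifferential operator with constant coefficients in the derivations $z^m\mapsto\ell(m)z^m$, $\ell\in M^\vee$. We shall often use that these derivations preserve any algebraic extension of $\kk(M)$ inside $\Frac\T_\sigma$.

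Let $\rho,\rho'$ be rays of $\tB$ with $0\le\arg\rho'-\arg\rho<\pi$. Let $\g_{\rho\to\rho'}$ be the composition, in order of increasing angle, of the $\g_r$ with $\arg\rho\le\arg r<\arg\rho'$. Let $\g_{\rho'\to\rho}$ be its inverse. These converge to automorphisms of $\T_\sigma\ps{\hbar}$ for any $\sigma$ containing both rays. In this notation a point stands for the ray through it.

\subsection{Theta functions as difference operators}

\subsubsection{Summing the broken lines.}

\begin{lem}\label{lem:broken}
Let $Q\in\tB$ have irrational slope. Broken lines from $\tp$ to $Q$ exist only if $|\arg\tp-\arg Q|<\pi$. In that case their final monomials add up to the part of $\g_{\tp\to Q}(\zeta^{\tp})$ whose exponents lie strictly on the same side of the line $\R Q$ as $\tp$.
\end{lem}

\begin{proof}
Along a broken line $\gamma$ with current exponent $m$, the angular momentum $m\wedge\gamma$ is constant and non-zero. By symmetry we may suppose it is positive, so that $\gamma$ turns counterclockwise. Measure the angle of the velocity $-m$ in the interval $(\arg\gamma,\arg\gamma+\pi)$. It starts at $\arg\tp+\pi$. A bend adds a positive multiple of the position vector to the velocity, and so decreases this angle. Hence $\arg\tp<\arg Q<\arg\tp+\pi$.

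A term of $\g_{\tp\to Q}(\zeta^{\tp})$ comes from a sequence
\[
m_0=\tp,\qquad m_i=m_{i-1}-k_ir_i\quad(1\le i\le j),
\]
where $k_i>0$ and $\arg\tp<\arg r_1<\dots<\arg r_j<\arg Q$. Put $r_{j+1}=Q$. Tracing backwards from $Q$, we see that the sequence belongs to a broken line exactly when $m_i\wedge r_{i+1}>0$ for $0\le i\le j$. The broken line is then unique and carries the same coefficient.

Suppose that $m_i\wedge r_{i+1}\le0$ for some $i$. We can write $m_i=a\tp-br_{i+1}$ with $b\ge0$, and then $a\le0$. So $-m_i$ lies in the cone spanned by $\tp$ and $Q$. The same is then true of $-m_j$, and so $m_j\wedge Q\le0$. Thus the last inequality implies all the others.
\end{proof}

Fix a rational ray $\rho\subset\tB$ with primitive generator $v$, and put
\[
\deg m\coloneqq m\wedge v,\qquad x\coloneqq\zeta^v,\qquad \K\coloneqq\kk(\!(x^{-1})\!),\qquad \alpha(\tp)\coloneqq\arg\tp-\arg\rho .
\]
Choose a monomial $w=z^m$ of degree one, so that $\T_\rho=\K[w^{\pm1}]$. Conjugation by $w$ in the product $\star$ sends $x$ to $qx$, so Laurent polynomials in $w$ are $q$-difference operators. Define
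\[
L_{\tp}\coloneqq
\begin{cases}
\g_{\tp\to\rho}(\zeta^{\tp})&\text{if }0<|\alpha(\tp)|<\pi,\\
\zeta^{\tp}&\text{if }\alpha(\tp)\in\{0,-\pi\}.
\end{cases}
\]
We write $[\,\cdot\,]_{\ge0}$ and $[\,\cdot\,]_{<0}$ for truncation by degree.

\begin{prop}\label{prop:lax}
As $\arg Q$ increases to $\arg\rho$, the maps $\iota_Q$ converge coefficientwise to a map $\iota_\rho\colon A\to\K[w^{\pm1}]\ps{\hbar}$. It is given by a finite sum over lifts,
\begin{equation}\label{eq:lax}
\iota_\rho(\theta_p)=\sum_{-\pi\le\alpha(\tp)\le0}[L_{\tp}]_{\ge0}\ +\sum_{0<\alpha(\tp)<\pi}[L_{\tp}]_{<0},
\end{equation}
and has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The exponents contributed by $\tp$ have the form $a\tp-bv$ with $0\le a\le1$ and $b\ge0$. The terms with $a=1$ add up to $\zeta^{\tp}$ if $\alpha(\tp)\le0$, and to $\g_v^{-1}(\zeta^{\tp})$ if $\alpha(\tp)>0$.
\item For $k\ge0$ and $c\in A$, the coefficient of $x^kw^0$ in $\iota_\rho(c)$ is $\langle c\rangle_{kv}$.
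\item $\iota_\rho$ is a homomorphism, and $\iota_{\rho'}=\g_{\rho\to\rho'}\circ\iota_\rho$ whenever $|\arg\rho-\arg\rho'|<\pi$.
\item The reduction of $\iota_\rho$ modulo $\hbar$ is injective on $A_0$.
\end{enumerate}
\end{prop}

\begin{proof}
We take the limit in Lemma~\ref{lem:broken}. Only lifts with $-\pi\le\alpha<\pi$ matter. The exponents that occur are of the form $a\tp-bQ$ with $0<a\le1$ and $b\ge0$; in particular they are non-zero.

If $|\alpha(\tp)|<\pi$, then $\g_{\tp\to Q}(\zeta^{\tp})$ converges to $L_{\tp}$. For $\alpha(\tp)\ne0$, an exponent of non-zero degree is eventually kept exactly when its degree has the sign of $\deg\tp$. The exponent $0$ does not occur in $L_{\tp}$, since \eqref{eq:wall} never turns a non-constant monomial into a constant. The remaining exponents are negative multiples of $v$, and these are kept exactly when $\alpha(\tp)<0$. If $\alpha(\tp)=-\pi$, every exponent other than $\tp$ has negative degree and is eventually discarded. This proves \eqref{eq:lax}.

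A bend at a ray strictly between $\tp$ and $\rho$ decreases $a$, which gives (a). The exponents of degree zero are negative multiples of $v$ unless $\tp\in\rho$, which gives (b).

For $Q$ near $\rho$, the support of $\iota_Q(\theta_p)$ lies in a fixed finite union of translates of $-\sigma$, where $\sigma$ is a small cone around $\rho$. So the coefficient of $z^m$ in the identities of Proposition~\ref{prop:input}(a) and (b) is a finite sum whose terms stabilise. This gives (c).

An element of $A_0$ killed by one $\iota_\rho$ is killed by all of them, by (c). It then vanishes by (b).
\end{proof}

Let $d_+(p)$ be the largest of $0$ and the numbers $\deg\tp$, over the lifts in \eqref{eq:lax}. Define $d_-(p)$ in the same way using $-\deg\tp$. By (a), the degrees occurring in $\iota_\rho(\theta_p)$ lie in $[-d_-(p),d_+(p)]$, and
\begin{equation}\label{eq:top}
\text{if }d_+(p)>0,\text{ the coefficient of }w^{d_+(p)}\text{ in }\iota_\rho(\theta_p)\text{ lies in }\kk[x^{\pm1}].
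\end{equation}

\subsubsection{Leading terms.}

\begin{lem}\label{lem:leading}
Let $\ell\ne0$ be a linear form on $M_\R$ with $\ell(v)\ge0$. There are $p_1,p_2\in B(\Z)$ with linearly independent lifts $\tp_1,\tp_2$ occurring in \eqref{eq:lax}, and with $\ell(\tp_i)>0$, such that the terms $cz^m$ of $\iota_\rho(\theta_{p_i})$ with $\ell(m)\ge\ell(\tp_i)$ add up to
\[
\g_v^{-1}(\zeta^{\tp_i})\ \text{ if $\ell$ is a negative multiple of }\deg,\qquad \zeta^{\tp_i}\ \text{ otherwise}.
\]
\end{lem}

\begin{proof}
Let $I$ be the component of $\{\ell>0\}\subset\tB$ whose closure contains $\rho$. The lifts in \eqref{eq:lax} on which $\ell$ is positive are exactly those in $I$.

Suppose that $j\neq0$, that $\ell\circ T^j=\ell$, and that $T^jI$ meets $I$. Then $T^j$ preserves $I$ and fixes its boundary rays, which is impossible. So for a general point of $I$, the finitely many deck translates lying in $I$ have distinct values of $\ell$. Consider the translate with the largest value. Every point in a small open cone around it is again the unique maximum of $\ell$ among its own translates in $I$. Choose independent integral points $\tp_1,\tp_2$ in this cone.

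For an exponent as in Proposition~\ref{prop:lax}(a) we have $\ell(a\tp-bv)\le\max(0,\ell(\tp))$. In $\iota_\rho(\theta_{p_i})$ the value $\ell(\tp_i)$ is therefore never exceeded. It is attained only for $\tp=\tp_i$, $a=1$ and $b\,\ell(v)=0$. These terms are described by Proposition~\ref{prop:lax}(a).
\end{proof}

\subsection{Algebraicity of wall-crossing}

\subsubsection{Rigidity.}

Keep $\rho$ fixed and write $\iota_\rho(\theta_p)=\sum_j\hbar^j\iota_j(\theta_p)$. We extend each $\iota_j$ to a $\kk$-linear map on $A_0$.

\begin{lem}\label{lem:rigid}
Let $\delta\colon A_0\to\K[w^{\pm1}]$ be $\kk$-linear, with $\delta(cc')=\iota_0(c)\delta(c')+\iota_0(c')\delta(c)$. Suppose that each $\delta(\theta_p)$ has no terms of degree less than $-d_-(p)$ and, if $d_+(p)>0$, no terms of degree at least $d_+(p)$. Then $\delta=0$.
\end{lem}

\begin{proof}
For $\ell$ as in Lemma~\ref{lem:leading}, let $J_\ell$ be the Jacobian of $\iota_0(\theta_{p_1})$ and $\iota_0(\theta_{p_2})$ with respect to $x\partial_x$ and $w\partial_w$. Its $\ell$-leading part is $\pm(\tp_1\wedge\tp_2)$ times the product of the two $\ell$-leading parts. For $\ell=-\deg$ this uses that $\g_v$ preserves such Jacobians at $\hbar=0$. In particular $J_\ell\neq0$.

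Take one such pair $p_1,p_2$. There are unique $a,b\in\K(w)$ such that
\begin{equation}\label{eq:field}
\delta=(a\,x\partial_x+b\,w\partial_w)\circ\iota_0
\end{equation}
on $\theta_{p_1}$ and $\theta_{p_2}$. These two elements are algebraically independent, so $A_0$ is algebraic over $\kk[\theta_{p_1},\theta_{p_2}]$. As $\iota_0$ is injective, \eqref{eq:field} holds on all of $A_0$. We may therefore compute $a$ and $b$ by Cramer's rule using any $\ell$, with denominator $J_\ell$.

Let $w_0\ne0$ lie in an algebraic closure of $\K$. Extend the valuation at $x=\infty$ to this closure. Let $\ell(m)$ be the order of the pole of $z^m$ after setting $w=w_0$, so that $\ell(v)=1$. Then $J_\ell$ has a single monomial of largest $\ell$-weight, and so $J_\ell(w_0)\ne0$. Thus $a$ and $b$ are regular at every such $w_0$, which means that they are Laurent polynomials in $w$.

For $\ell=\deg$, the top degree of $J_\ell$ is $d_+(p_1)+d_+(p_2)$, and the numerators in Cramer's rule have strictly smaller top degree. So $a$ and $b$ contain only negative powers of $w$. For $\ell=-\deg$, the bottom degree of $J_\ell$ is $-d_-(p_1)-d_-(p_2)$, and the numerators have no lower terms. So $a$ and $b$ contain no negative powers of $w$. Hence $a=b=0$.
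\end{proof}

\begin{prop}\label{prop:chart}
There is a finite extension $\K_\rho\subset\K$ of $\kk(x)$ such that $\iota_\rho(A)\subset\K_\rho[w^{\pm1}]\ps{\hbar}$.
\end{prop}

\begin{proof}
Let $\K_\rho$ be generated over $\kk(x)$ by the coefficients of the Laurent polynomials in $\iota_0(A_0)$. It is finitely generated because $A_0$ is. Let $\partial$ be a $\kk(x)$-linear derivation of $\K_\rho$, acting coefficientwise on $\K_\rho[w^{\pm1}]$. By \eqref{eq:top}, Lemma~\ref{lem:rigid} applies to $\partial\circ\iota_0$, and so $\partial=0$. A finitely generated extension in characteristic zero with no non-zero derivation is finite. In particular $\K_\rho$ is stable under $x\partial_x$.

Let $j\ge1$, and suppose that $\iota_0,\dots,\iota_{j-1}$ take values in $\K_\rho[w^{\pm1}]$. The coefficient of $\hbar^j$ in the homomorphism property gives
\[
\iota_j(cc')-\iota_0(c)\iota_j(c')-\iota_0(c')\iota_j(c)\in\K_\rho[w^{\pm1}]\qquad(c,c'\in A_0).
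\]
Let $\varpi\colon\K\to\K_\rho$ be any $\K_\rho$-linear map with $\varpi(1)=0$. Then $\varpi\circ\iota_j$ is a derivation, and by \eqref{eq:top} it satisfies the hypotheses of Lemma~\ref{lem:rigid}. So it vanishes. The common kernel of all such $\varpi$ is $\K_\rho$, and this completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:leading} with $\ell=-\deg$, and put $e=-\deg\tp_1>0$. By \eqref{eq:wall}, the lowest-degree part of $\iota_\rho(\theta_{p_1})$ is $\zeta^{\tp_1}$ times
\[
\prod_{j=-(e-1)/2}^{(e-1)/2}f_v(q^jx^{-1}).
\]
This product therefore lies in $\K_\rho\ps{\hbar}$. Write $f_v(x^{-1})=\sum_j\phi_j\hbar^j$. Then $\phi_0^e\in\K_\rho$. For $j\ge1$, the coefficient of $\hbar^j$ in the product is $e\phi_0^{e-1}\phi_j$ plus a differential polynomial in $\phi_0,\dots,\phi_{j-1}$. Hence every $\phi_j$ lies in $\K_\rho(\phi_0)$.
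\end{proof}

\subsubsection{Sectors.}

\begin{prop}\label{prop:sector}
Let $\rho,\rho'$ be rational rays with $|\arg\rho-\arg\rho'|<\pi$, spanning a cone $\sigma$. There is a finite extension $\E\subset\Frac\T_\sigma$ of $\kk(M)$ such that $\g_{\rho\to\rho'}(z^m)\in\E\ps{\hbar}$ for all $m\in M$.
\end{prop}

\begin{proof}
Write $\g_{\rho\to\rho'}=\sum_j\hbar^jG_j$ with $G_j\colon\T_\sigma\to\T_\sigma$. Then $G_0$ is a ring automorphism, and it extends to the fraction field.

The field $\E_\rho\coloneqq\K_\rho(w)$ is finite over $\kk(M)$. It is also finite over the fraction field of the image of $A_0$, since both have transcendence degree two. The same holds for $\E_{\rho'}$, and $G_0$ carries the first image of $A_0$ onto the second. So the compositum $\E$ of $G_0(\E_\rho)$ and $\E_{\rho'}$ is finite over both. It follows that $\E$ and $G_0^{-1}(\E)$ are finite over $\kk(M)$.

Put $S'=\E\cap\T_\sigma$ and $S=G_0^{-1}(S')$. Both $S\ps{\hbar}$ and $S'\ps{\hbar}$ are closed under $\star$. As $z^m\in S$, it is enough to prove that $G_j(S)\subset S'$ for all $j$. Assume this for indices smaller than $j$, where $j\ge1$. Since $\g_{\rho\to\rho'}$ respects $\star$,
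\[
G_j(cc')-G_0(c)G_j(c')-G_0(c')G_j(c)\in S'\qquad(c,c'\in S).
\]
Let $\varpi\colon\Frac\T_\sigma\to\E$ be $\E$-linear with $\varpi(1)=0$. Then $\varpi\circ G_j$ is a derivation of $S$ along $G_0$. By Proposition~\ref{prop:chart}, the coefficient of $\hbar^j$ in $\g_{\rho\to\rho'}\circ\iota_\rho=\iota_{\rho'}$ shows that this derivation kills $\iota_0(A_0)$. Since $S$ is algebraic over $\iota_0(A_0)$, it vanishes. This holds for every $\varpi$, so $G_j(S)\subset S'$.
\end{proof}

\subsection{Resummation along rays}

\subsubsection{Principal parts.}

We use the classical fact that, for a field $K$ of characteristic zero, the coefficients of a Laurent series algebraic over $K(y)$ generate a finite extension of $K$.

\begin{lem}\label{lem:principal}
Let $\mathbf u$ be a finite set of variables. Let $P\in\kk\ps{\mathbf u,y}$ satisfy $P(0,y)\ne0$, and let $\Pi\in\kk\ps{\mathbf u}[y]$ be its Weierstrass polynomial. Let $\E\subset\Frac\kk\ps{\mathbf u,y}$ be a finite extension of $\kk(\mathbf u,y)$. Then there is a finite extension $\E'\subset\Frac\kk\ps{\mathbf u}$ of $\kk(\mathbf u)$ with the following property.

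Let $h\in\E\cap\kk\ps{\mathbf u,y}[(yP)^{-1}]$, and expand it in $\kk(\!(y)\!)\ps{\mathbf u}$. The sum of the terms with negative exponent of $y$ lies in
\[
\E'(y)\cap\kk\ps{\mathbf u}[y,(y\Pi)^{-1}],
\]
and is regular at $y=\infty$. The same holds for the terms with non-positive exponent.
\end{lem}

\begin{proof}
Weierstrass division gives $h=b+c/(y\Pi)^j$, where $b\in\kk\ps{\mathbf u,y}$ and $c\in\kk\ps{\mathbf u}[y]$ has smaller degree than the denominator. The second summand expands in negative powers of $y$, so it is the sum in question.

Let $\xi$ be a root of $y\Pi$ in an algebraic closure $\Omega$ of $\Frac\kk\ps{\mathbf u}$. Division by powers of $y\Pi$ defines a Taylor expansion $\kk\ps{\mathbf u,y}\to\Omega\ps{y-\xi}$. It is injective, because a non-zero series is divisible only finitely often by the irreducible factor of $y\Pi$ vanishing at $\xi$. So $\E$ embeds in $\Omega(\!(y-\xi)\!)$. Moreover, $c/(y\Pi)^j$ is the sum of the principal parts of $h$ at the roots $\xi$.

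Suppose that some element of $\E$ has a pole at $\xi$. The order of vanishing at $\xi$ is then a non-trivial valuation on $\E$, and hence on $\kk(\mathbf u,y)$. So $\xi$ is algebraic over $\kk(\mathbf u)$. Applying the fact above to a primitive element of $\E$, we find that all Laurent coefficients at $\xi$ of all elements of $\E$ lie in one finite extension of $\kk(\mathbf u)$. Take the compositum of these finitely many extensions and intersect it with $\Frac\kk\ps{\mathbf u}$. This gives $\E'$. For the last assertion, apply the first to $h/y$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}(i).}\label{sec:resum}

Let $\rho$ be a lift of the ray through $v_0$. Write $s=(s_1,\dots,s_n)$ and $\Theta_i=\sum_{k\ge1}s_i^k\theta_{kv_i}$. By Proposition~\ref{prop:lax}, we obtain $\mathbb F(s;x)$ from
\begin{equation}\label{eq:product}
\iota_\rho(\Theta_1)\star\dots\star\iota_\rho(\Theta_n)\in\K[w^{\pm1}]\ps{s,\hbar}
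\end{equation}
by taking the coefficient of $w^0$ and keeping the non-negative powers of $x$.

Finitely many lifts of $v_1,\dots,v_n$ occur in \eqref{eq:lax}. Let $N>0$ be a common multiple of their non-zero degrees, and put
\[
u\coloneqq z^{-v/N},\qquad R\coloneqq\kk\ps{u,s}[u^{-1}],\qquad \mathfrak s\coloneqq(s_1,\dots,s_n)\subset R .
\]
All fields and denominators chosen below are independent of the order in $\hbar$.

\smallskip
\emph{Step 1: one lift.} Let $\tp$ be a lift of $v_i$ with $e\coloneqq|\deg\tp|>0$, and put $y=z^{-\tp/e}$. Then $y$ is a power of $u$ times $w^{-1}$ if $\deg\tp>0$, and a power of $u$ times $w$ otherwise. If $\sigma$ is spanned by $\tp$ and $v$, then each $z^{-m}$ with $m\in\sigma\cap M$ is a monomial in $\kk[u,y]$. Hence
\[
Z\coloneqq\g_{\tp\to\rho}(\zeta^{-\tp})=\sum_j\hbar^jZ_j,\qquad Z_j\in y^e\,\kk\ps{u,y},
\]
and $Z_0$ is $y^e$ times a unit. Since $L_{k\tp}$ is the $k$th $\star$-power of the inverse of $Z$,
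\begin{equation}\label{eq:resolvent}
\sum_{k\ge1}s_i^kL_{k\tp}=s_i\,(Z-s_i)^{\star(-1)} .
\end{equation}

Let $\E$ be given by Proposition~\ref{prop:sector}. The ring
\[
\E(u,y,s)\cap\kk\ps{u,s,y}[(Z_0-s_i)^{-1}]
\]
contains all the $Z_j$ and $(Z_0-s_i)^{-1}$, and it is stable under the derivations which define $\star$. It therefore contains every $\hbar$-coefficient of \eqref{eq:resolvent}.

The truncation in \eqref{eq:lax} keeps either the non-positive or the negative powers of $y$. So we can apply Lemma~\ref{lem:principal} with $\mathbf u=(u,s)$ and $P=Z_0-s_i$. Here $\Pi\equiv y^e$ modulo $s_i$, so that $y^{-e}\Pi$ lies in $1+\mathfrak s[w]$ or in $1+\mathfrak s[w^{-1}]$. A lift of degree zero simply contributes $s_i\zeta^{\tp}/(1-s_i\zeta^{\tp})$, whose denominator lies in $1+\mathfrak s$.

Collecting all lifts, we obtain a finite extension $\E_1\subset\Frac R$ of $\kk(u,s)$, and polynomials $P_\pm\in1+\mathfrak s[w^{\pm1}]$ in $w$ and $w^{-1}$ respectively, such that the $\hbar$-coefficients of each $\iota_\rho(\Theta_i)$ lie in
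\begin{equation}\label{eq:ring}
\E_1(w)\cap R[w,w^{-1},P_+^{-1},P_-^{-1}].
\end{equation}
This ring is stable under $u\partial_u$ and $w\partial_w$. So it also contains the $\hbar$-coefficients of \eqref{eq:product}.

\smallskip
\emph{Step 2: the coefficient of $w^0$.} Let $W=w^{j}P_-$, with $j$ so large that $W$ is a monic polynomial vanishing at $0$. Let $\Delta=\prod_{W(\xi)=0}P_+(\xi)$, with the roots counted with multiplicity. Then $\Delta\in1+\mathfrak s$, and $P_+$ is invertible modulo $W$ over $R[\Delta^{-1}]$. For $h$ in the ring \eqref{eq:ring} we can therefore write
\[
\frac hw=\frac b{P_+^{\,k}}+\frac c{W^k},\qquad b,c\in R[\Delta^{-1}][w],\qquad \deg_w c<\deg_w W^k .
\]
When expanded in $s$, the first summand has only non-negative powers of $w$ and the second only negative ones. So the coefficient $h_0$ of $w^0$ in $h$ lies in $R[\Delta^{-1}]$, and it is the sum of the residues of $h\,\mathrm dw/w$ at the roots of $W$.

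The poles of $h$ are algebraic over $\E_1$. Adjoin to $\E_1$ those roots of $W$ which are algebraic over it, and intersect the result with $\Frac R$. This is a finite extension $\E_2$ of $\kk(u,s)$, and $h_0\in\E_2\cap R[\Delta^{-1}]$.

\smallskip
\emph{Step 3: the non-negative powers of $x$.} Choose $j$ such that $u^j\Delta\in\kk\ps{s,u}$. This series reduces to $u^j$ at $s=0$. So Lemma~\ref{lem:principal} applies to $h_0$, with $s$, $u$ and $u^j\Delta$ in the roles of $\mathbf u$, $y$ and $P$. It gives a finite extension $\LL$ of $\kk(s)$ such that the part of $h_0$ with non-positive powers of $u$ lies in $\LL(u)$ and is regular at $u=\infty$.

When $h$ is an $\hbar$-coefficient of \eqref{eq:product}, this part involves only powers of $x=t^{\varphi(v)}u^{-N}$. It therefore lies in $\LL(x)$, and its value at $x=0$ lies in $\LL$. \qed

\subsubsection{Proof of Theorem~\ref{thm:faber}.}

We work at $\hbar=0$, and denote the given primitive point by $p$. Let $\rho$ be any rational ray, with generator $v$. By \eqref{eq:lax}, $\iota_\rho(P_p)$ is a product over lifts $\tp$. Each factor is the exponential of a truncation of $\log(1-sL_{\tp})$.

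For a lift of degree zero the factor is $1-s\zeta^{\tp}$. For any other lift, Weierstrass preparation gives, in the notation of Step~1,
\[
1-sL_{\tp}=\frac{Z_0-s}{Z_0}=(y^{-e}\Pi)\,V,\qquad V\in1+s\,\kk\ps{u,s,y}.
\]
Here $\log(y^{-e}\Pi)$ has only negative powers of $y$, and $\log V$ only non-negative ones. So the factor is $y^{-e}\Pi\cdot V|_{y=0}$ if $\deg\tp>0$, and $y^{-e}\Pi$ if $\deg\tp<0$. In every case its exponents are of the form $a\tp-bv$ with $0\le a\le1$ and $b\ge0$.

Let $\lambda$ be a linear form which equals $\omega$ on $\rho$ and is at most $\omega$ nearby. Convexity gives $\lambda(\tp)\le\omega(p)$ for every lift in \eqref{eq:lax}. The number of these lifts has a bound $\nu$ independent of $\rho$, because $\rho$ can be moved into a fixed fundamental domain for $T$. By Proposition~\ref{prop:lax}(b),
\[
\langle P_p\rangle_{kv}\ne0\quad\Longrightarrow\quad\omega(kv)=\lambda(kv)\le\nu\,\omega(p).
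\]
So only finitely many theta functions occur.

The roots of $\Pi$ are poles of the algebraic function $(Z_0-s)^{-1}$. By the proof of Lemma~\ref{lem:principal}, they are algebraic over $\kk(u,s)$. Hence $\Pi$, $V$ and $V|_{y=0}$ are algebraic, and so is the coefficient of $w^0$ in $\iota_\rho(P_p)$. Its Laurent coefficients in $u$ are then algebraic over $\kk(s)$. Up to monomials in $t$, they include the $\langle P_p\rangle_{kv}$. \qed

\begin{example}
Let $D\subset\mathbb P^2$ be a nodal cubic, and let $v$ generate a lift $\rho$ of the ray of $D$. Then $T^{-1}v+Tv=-7v$. Let $p$ be the image of $v+Tv$, which is the contact order of a general line through the node. For $\theta_v$, only the lifts $T^{-1}v$, $v$, $Tv$ occur in \eqref{eq:lax}, with degrees $1$, $0$, $-1$. The positive-degree part of $\iota_\rho(P_v)$ is therefore $-s\zeta^{T^{-1}v}(1-s\zeta^v)$, which is also that of $\iota_\rho(-s\theta_v+s^2\theta_p)$.

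Every non-zero point of $B(\Z)$ has a lift with $-\pi<\alpha<0$. So by Proposition~\ref{prop:lax}(a), only constants have no terms of positive degree. Hence, at $\hbar=0$,
\[
\sum_{k\ge1}\theta_{kv}\frac{s^k}{k}=-\log\big(c(s)-s\,\theta_v+s^2\theta_p\big)
\]
for a single algebraic series $c(s)$. It is determined by $\langle\log P_v\rangle_0=0$.
\end{example}

\subsection{The role of positivity}\label{sec:converse}

\subsubsection{Proof of Theorem~\ref{thm:main}(iii).}

Suppose that $Y(D)$ is not positive. Let $v_0=v_1=v_2=v$ generate the ray of $D_1$, and fix a lift, also denoted by $v$. Taylor coefficients of an algebraic series are algebraic. So it is enough to show that the coefficient of $s_1s_2$,
\[
\Phi\coloneqq\sum_{k\ge0}\langle\theta_v^2\rangle_{kv}\big|_{\hbar=0}\,x^k,
\]
is transcendental.

Let $H$ be an ample class. There is a rational class $\eta$ orthogonal to all the $D_i$, of the following form. If $D$ is negative definite, then $\eta=H+\sum a_iD_i$ with $a_i\ge0$. Otherwise $\eta=\sum a_iD_i$ with $a_i>0$. In both cases $\eta$ is positive on every class which occurs in a wall function.

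Grade monomials by $\eta\cdot d$. By Proposition~\ref{prop:input}(a), $\Phi$ has only non-negative degrees, and its part $\Phi_0$ of degree zero counts pairs of broken lines without bends. If $\Phi$ were algebraic, the lowest-degree part of its equation would show that $\Phi_0$ is algebraic.

Since $\tB$ lies in an open half-plane, each lift $T^iv$ gives one straight line. The numbers $b_i=v\wedge T^iv$ satisfy
\[
b_{-i}=-b_i,\qquad b_1\ge1,\qquad b_{i+1}=(\tr T)\,b_i-b_{i-1}.
\]
As $\tr T\ge2$, they are strictly increasing. So $T^iv+T^jv$ is a multiple of $v$ exactly when $j=-i$, and
\[
\Phi_0=\sum_{i\in\Z}t^{d_i}x^{\tr T^i},\qquad d_i=\varphi(T^iv)+\varphi(T^{-i}v)-(\tr T^i)\,\varphi(v).
\]
The class $d_i$ is a non-negative combination of the $[D_j]$. The kinks along $v,Tv,\dots,T^{|i|-1}v$ alone contribute $(b_1+\dots+b_{|i|})[D_1]$. Hence $H\cdot d_i\ge i^2/2$.

After the substitution $t^d\mapsto\tau^{H\cdot d}t^d$, the series $\Phi_0$ becomes a power series in $\tau$ with infinitely many non-zero terms and arbitrarily long gaps. The coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients, which excludes this. \qed

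\subsubsection{Proof of Theorem~\ref{thm:two}.}

Assume (i). By \eqref{eq:twopoint}, the coefficient of $\hbar^{2g}$ in $\mathbb F(s;0)$ is obtained from $F_g$ by the substitution $t^d\mapsto s_1^{d\cdot D_1}s_2^{d\cdot D_2}t^d$. This substitution is an automorphism of $\C(t,s)$. So by Theorem~\ref{thm:main}(i), the $F_g$ generate a finite extension of $\C(t,s)$. They do not involve $s$, and (iii) follows. Clearly (iii) implies (ii).

Now suppose that (i) fails. Then $(D_1^2,D_2^2)=(-a,-b)$ with $a,b>0$ and $ab\ge4$. By \cite[Ch.~I, Thm.~1.1]{Loo}, the pair is an interior blow-up of $\mathbb P^1\times\mathbb P^1$ with two curves of bidegree $(1,1)$. After a deformation, the blown-up points are general. Let $h_1,h_2$ be the fibre classes, and let $E_1,\dots,E_{a+2}$ and $E'_1,\dots,E'_{b+2}$ be the exceptional classes over the two curves. Let $\mathcal W$ be the group generated by the reflections in
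\[
h_2-h_1,\qquad h_1-E_1-E_1',\qquad E_i-E_{i+1},\qquad E'_j-E'_{j+1}.
\]

Each of these reflections takes the given basis to the basis of another contraction of the same kind. One exchanges the rulings, performs two elementary transformations, or relabels the points. Pairs equipped with such a contraction form a connected family. By deformation invariance, $F_0$ is $\mathcal W$-invariant.

The Coxeter diagram of $\mathcal W$ is $T_{2,a+2,b+2}$, so $\mathcal W$ is infinite because $ab\ge4$. The class $h_1$ pairs to $1$ with the first root and to $0$ with the others. Its stabiliser is therefore the finite parabolic subgroup of type $A_{a+b+3}$. Thus $h_1$ does not belong to the saturated sublattice $\Lambda$ of classes with finite orbit.

A $\mathcal W$-invariant element of $\C(t)$ lies in $\C(\Lambda)$. Indeed, write it in lowest terms. Then $\mathcal W$ permutes the differences of the exponents in the numerator, and likewise in the denominator. So the element is a monomial times an element of $\C(\Lambda)$. This monomial is fixed by a subgroup of finite index, so it lies in $\C(\Lambda)$ as well.

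If $F_0$ were algebraic, its monic minimal polynomial would be $\mathcal W$-invariant, and so $F_0$ would be algebraic over $\C(\Lambda)$. It would then be killed by every derivation $t^d\mapsto\ell(d)t^d$ with $\ell|_\Lambda=0$, and would be supported on $\Lambda$. But $N^{\log}_{0,h_1}=1$, as one fibre passes through a general point. So $F_0$ is transcendental, and (ii) implies (i). \qed

\begin{thebibliography}{99}

\bibitem{ACMR} A.~Astruc, F.~Chapoton, K.~Martinez and M.~Reineke, Motives of central slope Kronecker moduli, \emph{\'Epijournal G\'eom. Alg\'ebrique} 9 (2025), Art.~19.

\bibitem{Bou} P.~Bousseau, Quantum mirrors of log Calabi--Yau surfaces and higher-genus curve counting, \emph{Compos. Math.} 156 (2020), 360--411.

\bibitem{BBvG} P.~Bousseau, A.~Brini and M.~van Garrel, Stable maps to Looijenga pairs, \emph{Geom. Topol.} 28 (2024). arXiv:2011.08830.

\bibitem{BS} A.~Brini and Y.~Schuler, On quasi-tame Looijenga pairs, \emph{Commun. Number Theory Phys.} 17 (2023).

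\bibitem{CGM} M.~W.~Cheung, M.~Gross, G.~Muller, G.~Musiker, D.~Rupel, S.~Stella and H.~Williams, The greedy basis equals the theta basis. arXiv:1508.01404.

\bibitem{Fur} H.~Furstenberg, Algebraic functions over finite fields, \emph{J. Algebra} 7 (1967), 271--277.

\bibitem{GLMMN} D.~Galakhov, P.~Longhi, T.~Mainiero, G.~W.~Moore and A.~Neitzke, Wild wall crossing and BPS giants. arXiv:1305.5454.

\bibitem{vGNS} M.~van Garrel, N.~Nabijou and Y.~Schuler, Gromov--Witten theory of bicyclic pairs. arXiv:2310.06058.

\bibitem{GHK} M.~Gross, P.~Hacking and S.~Keel, Mirror symmetry for log Calabi--Yau surfaces I, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 122 (2015), 65--168.

\bibitem{GP} M.~Gross and R.~Pandharipande, Quivers, curves, and the tropical vertex, \emph{Port. Math.} 67 (2010), 211--259.

\bibitem{HN} L.~Hollands and A.~Neitzke, BPS states in the Minahan--Nemeschansky $E_6$ theory, \emph{Commun. Math. Phys.} 353 (2017), 317--351.

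\bibitem{KSU} P.~Kennedy-Hunt, Q.~Shafi and A.~Urundolil Kumaran, Refined curve counting with descendants and quantum mirrors, \emph{\'Epijournal G\'eom. Alg\'ebrique} 10 (2026), Art.~6.

\bibitem{KS08} M.~Kontsevich and Y.~Soibelman, Stability structures, motivic Donaldson--Thomas invariants and cluster transformations. arXiv:0811.2435.

\bibitem{KS20} M.~Kontsevich and Y.~Soibelman, Analyticity and resurgence in wall-crossing formulas. arXiv:2005.10651.

\bibitem{Loo} E.~Looijenga, Rational surfaces with an anti-canonical cycle, \emph{Ann. of Math. (2)} 114 (1981), 267--322.

\bibitem{Mai} T.~Mainiero, Algebraicity and asymptotics: an explosion of BPS indices from algebraic generating series. arXiv:1606.02693.

\bibitem{Man19} T.~Mandel, Classification of rank 2 cluster varieties, \emph{SIGMA} 15 (2019), Paper 042.

\bibitem{Man21} T.~Mandel, Theta bases and log Gromov--Witten invariants of cluster varieties, \emph{Trans. Amer. Math. Soc.} 374 (2021), 5433--5471.

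\bibitem{Rei} M.~Reineke, Cohomology of quiver moduli, functional equations, and integrality of Donaldson--Thomas type invariants, \emph{Compos. Math.} 147 (2011), 943--964.

\bibitem{RW} M.~Reineke and T.~Weist, Refined GW/Kronecker correspondence, \emph{Math. Ann.} 355 (2013), 17--56.

\bibitem{Sch} Y.~Schuler, The log-open correspondence for two-component Looijenga pairs. arXiv:2404.15412.

\bibitem{UT} K.~Ueno and K.~Takasaki, Toda lattice hierarchy, \emph{Adv. Stud. Pure Math.} 4 (1984), 1--95.

\end{thebibliography}

\end{document}
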